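# TASEP Exit Times from Few Particles to Finite Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the mean time that $N$ TASEP particles, packed on the first sites of a lattice of $L$ sites, take to leave it. We obtain a single formula with error $O(N^{-1/6}L^{-1/2})$ for every $N$ between $1$ and any fixed fraction $\mu<1$ of $L$. It refines the law $L+\beta_N\sqrt L$ of Dorignac, Geniet and Pitard and connects it to the finite density regime. In particular, an open exit shortens the mean exit time by asymptotically $r(1+r)/(1-r)$, where $r=\sqrt{N/L}$, when $N\to\infty$ and $L-N\gg L^{2/3}$. The proofs rest on an exact diffusion equation and on an exact series for the exit time distribution of the finite lattice.

## I. Introduction

In the totally asymmetric simple exclusion process (TASEP), particles hop to the right at unit rate whenever the next site is free. Dorignac, Geniet and Pitard [1] asked how long $N$ particles starting on sites $1,\dots,N$ need to clear sites $1,\dots,L$. The mean exit time is $T^{(f)}_N(L)$ if particles disappear after site $L$, and $T_N(L)$ if they continue on an infinite lattice. These authors solved both problems for $N=2$. For larger $N\ll L$ they proposed the form $L+\beta_N\sqrt L$, with an approximate recursion for $\beta_N$, and they conjectured $L+2\sqrt{NL}$ for $1\ll N\ll L$.

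Random matrix theory gives more on the infinite lattice. The exit time is distributed as the largest eigenvalue of the Laguerre unitary ensemble (LUE) [2]. At fixed $N$, the exact $\beta_N$ is the mean largest eigenvalue of the Gaussian unitary ensemble (GUE) [3]. Tracy–Widom fluctuations hold at finite density [2] and for $1\ll N\ll L$ [4]. Finite-time shifts were studied in [5], and large-$N$ corrections to the LUE distribution in [6].

The finite lattice is a half-space last passage problem. Its Pfaffian structure and limit laws are known [7,8], and recent work has added tail bounds and full scaling limits [9]. At finite density these results resolve the scale $L^{1/3}$, on which the two lattices cannot be distinguished.

In this paper we compute both means up to a vanishing error, uniformly in $N$. Let $Y_N$ be the largest eigenvalue of an $N\times N$ Hermitian matrix with density proportional to $e^{-\mathrm{tr}H^2/2}$, and set

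$$\beta_N=\mathbb E\,Y_N,\qquad d_N=\beta_N-2\sqrt N,\qquad v_N=\mathbb E\,(Y_N-2\sqrt N)^2,\qquad r=\sqrt{N/L}.$$

We prove that, for all $1\le N\le L$,

$$T_N(L)=(\sqrt L+\sqrt N)^2+d_N(1+r)^{4/3}\sqrt L+v_N\,h(r)+O\big(N^{-1/6}L^{-1/2}\big),\tag{1}$$

where

$$h(r)=\frac25(1+r)^{2/3}-\frac{(1+r)^{8/3}-(1+r)^{4/3}}{20\,r}.$$

We also prove that, whenever $L-N\ge L^{2/3}$,

$$T^{(f)}_N(L)=T_N(L)-\frac{r(1+r)}{1-r}-\frac{d_N}{2\sqrt L}+O\Big(\frac{N^{1/3}}{L(1-r)^3}\Big).\tag{2}$$

All constants, written $O(\cdot)$, $C$ or $c$, are independent of $N$ and $L$. For $N\le\mu L$ with $\mu<1$, Eqs. (1) and (2) thus give $T_N^{(f)}(L)$ within $O(N^{-1/6}L^{-1/2})$. To our knowledge, both the boundary term (2) and the validity of (1) over the whole range of $N$ are new.

Section II gives the exact exit time distributions. Sections III and IV derive (1) and (2). Section V specializes them to fixed $N$ and to finite density, and Section VI concludes. The technical steps are proved in the appendices.

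## II. Transport model and exit time distributions

### A. The model

Label the particles from right to left. The time of the $j$th jump of particle $i$ obeys

$$G(i,j)=\omega_{ij}+\max\{G(i-1,j),G(i,j-1)\},$$

where the $\omega_{ij}$ are independent exponential variables of mean one. On the infinite lattice, the exit time $\tau$ is therefore the largest sum of the $\omega_{ij}$ along a directed path from $(1,1)$ to $(N,L)$.

On the finite lattice, particle $i$ jumps only $L-N+i$ times. The exit time $\tau^{(f)}$ is the same maximum over paths confined to $j\le L-N+i$. A half turn of the array maps this region to the half-space $j\ge i$.

### B. Exit time distributions

Put $\nu=L-N$. From now on $\mathbb E$ also denotes the average over LUE eigenvalues $x_1>\dots>x_N>0$, with density

$$\varpi(x)\propto\prod_{i<j}(x_i-x_j)^2\prod_ix_i^\nu e^{-x_i}.$$

Then $\tau$ has the law of $x_1$ [2].

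Let $p_n$ be the orthonormal polynomials for the weight $x^\nu e^{-x}$, with positive leading coefficients. They satisfy

$$xp_n=a_{n+1}p_{n+1}+b_np_n+a_np_{n-1},\qquad a_n=\sqrt{n(n+\nu)},\quad b_n=2n+\nu+1.\tag{3}$$

For a partition $\lambda$ with at most $N$ rows, define

$$\Phi_\lambda(x)=\frac{\det[p_{\lambda_i+N-i}(x_j)]}{\det[p_{N-i}(x_j)]},\qquad c_\lambda=\prod_{(i,j)\in\lambda}\sqrt{\frac{N+j-i}{L+j-i}}.$$

The $\Phi_\lambda$ are the multivariate Laguerre polynomials [10]. They are orthonormal for $\varpi$, and they are eigenfunctions of $-\varpi^{-1}\sum_i\partial_i\,x_i\varpi\,\partial_i$ with eigenvalue $|\lambda|$. Integration by parts gives

$$|\lambda|\,\mathbb E[f(x_1)\Phi_\lambda]=\mathbb E[x_1f'(x_1)\,\partial_1\Phi_\lambda].\tag{4}$$

Call $\lambda$ *paired* if $\lambda_1=\lambda_2$, $\lambda_3=\lambda_4$, and so on. Appendix A shows that, for $\nu\ge2$ and any $f$ with $\mathbb E f(x_1)^2<\infty$,

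$$\mathbb E\,f(\tau^{(f)})=\sum_{\lambda\ \mathrm{paired}}c_\lambda\,\mathbb E[f(x_1)\Phi_\lambda].\tag{5}$$

The empty partition gives the infinite lattice. The other terms describe the effect of the exit.

We write $\Phi_k$ and $c_k$ when $\lambda$ is a single column of $k$ boxes. Expanding a determinant of size $N+1$ gives

$$P_y:=\prod_i(y+x_i)=\mathrm{const}\times\sum_{k=0}^N(-1)^k\Phi_k(x)\,p_{N-k}(-y).\tag{6}$$

### C. Scales

We use the notation

$$t_*=(\sqrt L+\sqrt N)^2,\qquad X=x_1-t_*,\qquad \epsilon=N^{-1/3},\qquad\sigma=\sqrt L\,N^{-1/6}.$$

Thus $a_N=\sqrt{NL}$, $\epsilon\sigma=1/r$, $\sigma=\epsilon^2a_N$ and $1\le\sigma\le\sqrt L$. For every fixed $k$,

$$\mathbb E|X|^k\le C_k\sigma^k.\tag{7}$$

Bounds of this kind are known [11], and Appendix B contains a proof. At fixed $N$, $(x_1-L)/\sqrt L$ converges in law to $Y_N$ [3]. By (7) its moments converge too, so $d_N=O(N^{-1/6})$ and $v_N=O(N^{-1/3})$.

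## III. Infinite lattice: an exact diffusion equation

Adding one site multiplies $\varpi$ by $\prod_ix_i$, up to normalization. We interpolate with the averages

$$\langle\,\cdot\,\rangle_y=\frac{\mathbb E[\,\cdot\;P_y]}{g(y)},\qquad g(y)=\mathbb E P_y,\qquad y\ge0.$$

The value $y=\infty$ corresponds to $L$ sites, and $y=0$ to $L+1$ sites.

The polynomial $p_n(-y)$ is an eigenfunction of $\mathcal D=y\partial_y^2+(\nu+1+y)\partial_y$ with eigenvalue $n$. Hence (4) and (6) give

$$(\mathcal D-N)\,\mathbb E[f(x_1)P_y]=-\mathbb E[x_1f'(x_1)\,\partial_1P_y].$$

In particular $\mathcal Dg=Ng$. Dividing by $g$, we obtain

$$-\mathcal A\,\langle f(x_1)\rangle_y=\Big\langle\frac{x_1f'(x_1)}{x_1+y}\Big\rangle_y,\tag{8}$$

where

$$\mathcal A=y\partial_y^2+(w+1)\partial_y,\qquad w=y+\nu+2y\,g'/g.$$

Equation (8) is exact. A related linear equation for the soft-edge limit of spiked matrices appears in [12].

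With $m=y^\nu e^yg^2$ we have $\mathcal Au=(ymu')'/m$. Any smooth $u$ on $[0,\infty)$ with a limit at infinity therefore satisfies

$$u(y)-u(\infty)=\mathcal J_y[-\mathcal Au],\qquad \mathcal J_y[\psi]=\int_y^\infty\frac{dy'}{y'm(y')}\int_0^{y'}m\psi.\tag{9}$$

If $f$ is nondecreasing, (8) and (9) show that $\langle f(x_1)\rangle_y$ is nonincreasing in $y$. Applying this to $\max(X,0)^4$ and $-\min(X,0)^4$, we see that (7) holds for $k\le4$ under every $\langle\cdot\rangle_y$.

Fix $N$ and set $D(L)=\mathbb EX=T_N(L)-t_*$ and $V(L)=\mathbb EX^2$. Appendix C deduces from (8) that

$$D(L+1)=(1+\gamma)D(L)-\frac{5-r^2}{30L^2(1+r)^3}\,V(L)+O(\sigma/L^2),\tag{10}$$

$$V(L+1)=(1+2\gamma)V(L)+O(\sigma/L),\qquad \gamma=\frac{3-r}{6L(1+r)}.\tag{11}$$

The function $S(L)=(1+r)^{4/3}\sqrt L$ obeys $d\ln S/dL=\gamma$, so $S(L+1)/S(L)=1+\gamma+O(L^{-2})$. By Section II C, $D/S\to d_N$ and $V/S^2\to v_N$ as $L\to\infty$.

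According to (11), the increments of $V/S^2$ are $O(N^{-1/6}L^{-3/2})$. Summing them from $L$ to infinity gives $V=v_NS^2+O(\sigma)$. Equation (10) then becomes

$$\frac{D(L+1)}{S(L+1)}-\frac{D(L)}{S(L)}=-\frac{(5-r^2)\,v_N}{30L^{3/2}(1+r)^{5/3}}+O(N^{-1/6}L^{-2}).\tag{12}$$

A second summation yields

$$\frac{D}{S}=d_N+\frac{v_N}{15\sqrt N}\int_0^r\frac{5-s^2}{(1+s)^{5/3}}\,ds+O(N^{-1/6}L^{-1}).$$

The integral equals $6r(1+r)^{-2/3}-\frac34[(1+r)^{4/3}-1]$. Multiplying by $S$ proves (1).

## IV. Finite lattice: the effect of the exit

Assume $\nu\ge L^{2/3}$ and put $\Lambda=1/(1-r)$. Then $\nu\ge3$ and $\epsilon\Lambda\le C$.

We apply (5) with $f(x)=x$. A nonempty paired partition either is a column of even length or contains a $2\times2$ square. For the columns, define

$$I_k=(-1)^{k-1}\mathbb E[x_1\Phi_k],\qquad J_k=(-1)^{k-1}\mathbb E[\tfrac12X^2\Phi_k].$$

Appendix D proves that, uniformly in $1\le k\le N$,

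$$|I_k|\le C/r,\qquad |J_k|\le C\sigma/r,\tag{13}$$

and that the other partitions contribute at most

$$\sum_{\substack{\lambda\ \mathrm{paired}\\ \lambda_2\ge2}}c_\lambda\,\big|\mathbb E[x_1\Phi_\lambda]\big|\le C\,r^2\epsilon^2\Lambda^3.\tag{14}$$

Since $r^2\epsilon^2=N^{1/3}/L$, this is the error allowed in (2). Hence

$$T_N(L)-T_N^{(f)}(L)=\sum_{k=2,4,\dots}c_kI_k+O(r^2\epsilon^2\Lambda^3),\tag{15}$$

where $c_k=0$ for $k>N$.

The $I_k$ obey a recurrence. Put $\Psi_k=(-1)^{k-1}\partial_1\Phi_k$. Insert (6) in the identity $(x_1+y)\partial_1P_y=P_y$, use (3), and compare the coefficients of $p_{N-k}$. This gives $\Psi_0=0$, $\Psi_1=1/a_N$ and

$$a_{N-k}\Psi_{k+1}+(b_{N-k}-x_1)\Psi_k+a_{N-k+1}\Psi_{k-1}=(-1)^k\Phi_k .$$

We multiply by $x_1$, average, and use (4). With $U_k=kI_k$ and $U_0=0$, the result for $1\le k<N$ is

$$a_{N-k}U_{k+1}-(2a_N+2k-1)U_k+a_{N-k+1}U_{k-1}=kJ_k-I_k.\tag{16}$$

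The starting value is $U_1=T_N(L)/a_N=(1+r)^2/r+O(\epsilon^2)$.

We have $0\le a_N-a_{N-k}\le2k/r$. For $k\le1/\epsilon$, Eqs. (13) and (16) therefore give

$$U_{k+1}-2U_k+U_{k-1}=O\Big(\frac{k^2}{rN}+\frac{k\epsilon^2}r\Big)=O\Big(\frac{k\epsilon^2}r\Big).$$

Summing twice, we find

$$I_k=\frac{(1+r)^2}{r}+O\Big(\frac{k^2\epsilon^2}r\Big).$$

For $k>1/\epsilon$ the same estimate follows directly from (13). The definition of $c_k$ gives $0\le r^k-c_k\le k^2r^k/N$ for all $k$. Therefore

$$\sum_{k=4,6,\dots}c_kI_k=\frac{r^3(1+r)}{1-r}+O(r^3\epsilon^2\Lambda^3).\tag{17}$$

The term $k=2$ can be computed exactly. Using $c_2=a_Na_{N-1}/[L(L-1)]$ and (16) at $k=1$, we get

$$c_2I_2=\frac{\mathbb E[x_1(x_1-N-L)]}{2L(L-1)}=\frac{2a_Nt_*+(t_*+2a_N)D+V}{2L(L-1)}.$$

For $N=1$ both sides vanish. By (1), $D=d_N\sqrt L+O(N^{1/3})$, so

$$c_2I_2=r(1+r)^2+\frac{d_N}{2\sqrt L}+O(N^{1/3}/L).\tag{18}$$

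Inserting (17) and (18) in (15) proves (2).

## V. Fixed particle number and finite density

### A. Fixed $N$

Since $h(r)=1/3+O(r)$, Eqs. (1) and (2) reduce to

$$T_N^{(f)}(L)=L+\beta_N\sqrt L+\frac{\mathbb EY_N^2-N}{3}+O(L^{-1/2}),$$

$$T_N(L)-T_N^{(f)}(L)=\frac{\beta_N}{2\sqrt L}+O(L^{-1}).$$

For $N=2$ we have $\beta_2=2/\sqrt\pi$ and $\mathbb EY_2^2=2$. The constant term vanishes and the difference is $1/\sqrt{\pi L}$ to leading order. Both facts agree with the exact two-particle solutions of [1].

For $N=3$, polar coordinates give $Y_3=\bar y+\sqrt{2/3}\,R\cos\varphi$ with three independent variables. Here $\bar y$ is a centered Gaussian of variance $1/3$, $R^2$ is chi-squared with 8 degrees of freedom, and $\varphi$ has density proportional to $\sin^23\varphi$ on $[0,\pi/3]$. This yields

$$T_3^{(f)}(L)=L+\frac{27}{8\sqrt\pi}\sqrt L+\frac{3\sqrt3}{4\pi}+O(L^{-1/2}).$$

Thus $\beta_3\approx1.904$, against about $1.93$ from the recursion of [1]. The constant term is no longer zero.

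### B. Large $N$

Define $\chi(N,L)=D/(N^{-1/6}S)$, and note that

$$N^{-1/6}S=(\sqrt N+\sqrt L)^{4/3}(NL)^{-1/6}.$$

By (12), $\chi(N,L+1)-\chi(N,L)=O(N^{-1/6}L^{-3/2})$. It follows that $\chi(N,L)=\chi(N,N)+O(N^{-2/3})$ for all $L\ge N$.

To vary $N$, take the LUE with $N+1$ eigenvalues and $\nu=0$, and subtract the smallest eigenvalue from the others. The density factorizes into an exponential law of rate $N+1$ and the LUE with $N$ eigenvalues and $\nu=2$. Hence

$$T_{N+1}(N+1)=T_N(N+2)+\frac1{N+1}.$$

The values of $t_*$ satisfy the same relation up to $O(N^{-3})$. The two values of $N^{-1/6}S$ have ratio $1+O(N^{-2})$. Consequently $\chi(N+1,N+1)-\chi(N,N)=O(N^{-5/3})$.

By [2] and (7), $\chi(N,N)$ tends to the mean $m_{\rm TW}\approx-1.771$ of the GUE Tracy–Widom law. So $\chi(N,L)=m_{\rm TW}+O(N^{-2/3})$ for all $L\ge N$. Together with (2), this gives, for $N\le\mu L$,

$$T_N^{(f)}(L)=(\sqrt L+\sqrt N)^2+m_{\rm TW}\frac{(\sqrt L+\sqrt N)^{4/3}}{(NL)^{1/6}}-\frac{r(1+r)}{1-r}+O\big(L^{1/2}N^{-5/6}\big).\tag{19}$$

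At fixed density the error is $O(L^{-1/3})$. The first two terms are those expected from the expansions of [6]. The third is specific to the finite lattice.

## VI. Discussion and conclusions

Equations (1) and (2) give the mean exit time in one formula, from a single particle up to finite density. They extend to every $N\le\mu L$ the $O(L^{-1/2})$ accuracy that Ref. [1] reached for two particles. Equation (19) also contains the conjecture of [1] on the finite lattice: $T_N^{(f)}(L)-L\sim2\sqrt{NL}$ when $N\to\infty$ and $N/L\to0$.

The two lattices give asymptotically equal mean exit times only at vanishing density. At finite density they differ by a constant, which diverges as the lattice fills.

Near full filling our result has two limits. The absolute error in (2) is shown to vanish only for $L-N\gg L^{7/9}$, although the relative error on $T_N-T_N^{(f)}$ vanishes for $L-N\gg L^{2/3}$ as $N\to\infty$. We do not treat the window $L-N<L^{2/3}$, where the exit changes the limit law itself [8].

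## Appendix A: Exit time distribution of the finite lattice

Replace the $\omega_{ij}$ by geometric variables with $\Pr(\omega=n)=(1-q)q^n$. We use the following result from Sec. 3 of [8] (see also [7]). The half-space passage time has the law of the first row $\pi_1$ of a random partition $\pi$ with weight

$$s_\pi(\underbrace{\sqrt q,\dots,\sqrt q}_{N})\sum_{\lambda\ \mathrm{paired}}s_{\pi/\lambda}(\underbrace{\sqrt q,\dots,\sqrt q}_{\nu+1}),$$

where $s$ denotes Schur functions. Littlewood's identity [13] states that

$$\sum_{\lambda\ \rm paired}s_\lambda(u)=\prod_{i<j}(1-u_iu_j)^{-1}.$$

Combined with the skew Cauchy identity, it gives

$$\mathbb E\,\frac{s_\pi(z_1,\dots,z_N)}{s_\pi(1,\dots,1)}=\prod_{i<j}\frac{1-q}{1-qz_iz_j}\prod_i\Big(\frac{1-q}{1-qz_i}\Big)^{\nu+1}.$$

Set $q=1-\delta$ and $z_i=e^{-\delta\theta_i}$ with $\theta_i\ge0$, and let $\delta\to0$. Equal values of the $\theta_i$ show that $\delta\pi$ is tight. The Schur ratio is at most one. It converges, locally uniformly in $x=\delta\pi$, to the Harish-Chandra integral

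$$B(x,\theta)=\int_{U(N)} e^{-\mathrm{tr}(\theta UxU^*)}dU\propto\frac{\det[e^{-\theta_ix_j}]}{\prod_{i<j}(x_i-x_j)(\theta_i-\theta_j)}.$$

Any limit law of $\delta\pi$ therefore has a first coordinate distributed as $\tau^{(f)}$. Under that law, the average of $B$ is

$$\prod_{i<j}\frac1{1+\theta_i+\theta_j}\prod_i\frac1{(1+\theta_i)^{\nu+1}}=\prod_i(1+\theta_i)^{-L}\sum_{\lambda\ \rm paired}s_\lambda(u),\qquad u_i=\frac{\theta_i}{1+\theta_i}.\tag{A1}$$

For the LUE, $\mathbb EB=\prod_i(1+\theta_i)^{-L}$. Moreover

$$\int_0^\infty e^{-\theta x}p_n(x)\,x^\nu e^{-x}dx=(-1)^n\sqrt{\frac{(n+\nu)!}{n!}}\,\frac{\theta^n}{(1+\theta)^{n+\nu+1}}.$$

Andréief's formula then gives

$$c_\lambda\,\mathbb E[\Phi_\lambda B]=(-1)^{|\lambda|}s_\lambda(u)\prod_i(1+\theta_i)^{-L}.\tag{A2}$$

Each factor of $c_\lambda^2$ is at most $e^{-\nu/(L+j-1)}$, so $c_\lambda^2\le\prod_i(1+\lambda_i/L)^{-\nu}$. For $\nu\ge2$ it follows that

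$$\sum_\lambda c_\lambda^2\le\prod_{k\ge1}\big[1-(1+k/L)^{-\nu}\big]^{-1}<\infty .$$

The series $\sum_{\lambda\ \rm paired}c_\lambda\Phi_\lambda$ thus converges in $L^2(\varpi)$. Multiplied by $\varpi$, it defines a finite signed measure whose integral of $B$ equals (A1), by (A2). This integral is the Laplace transform of a unitarily invariant measure on positive matrices, so it determines the measure. This proves (5).

## Appendix B: Estimates near the edge

Let $\ell_n=p_nx^{\nu/2}e^{-x/2}$. Write $t=t_*+\sigma z$ and $\|f\|_t^2=\int_t^\infty f^2$. Let $K_t$ be the operator on $L^2(t,\infty)$ with kernel $K(x,x')=\sum_{n<N}\ell_n(x)\ell_n(x')$. Then $0\le K_t<1$, and

$$F(t):=\Pr(x_1\le t)=\det(1-K_t).$$

We use the classical relation

$$(2x\partial_x+1)\ell_n=a_n\ell_{n-1}-a_{n+1}\ell_{n+1}.\tag{B1}$$

**Laguerre functions.** For $n\ge1$ put $n'=n+\nu$, $t_n=(\sqrt n+\sqrt{n'})^2$ and $\sigma_n=\sqrt{n'}\,n^{-1/6}$. One has [14]

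$$\int e^{\theta x}\ell_n^2\,dx=(1-\theta)^{-n-n'-1}\sum_k\binom nk\binom{n'}k\theta^{2k}.$$

For $0<\theta<1$ this increases with $n$. The sum is the average over $\varphi\in[-\pi,\pi]$ of

$$(1+\theta Re^{i\varphi})^n(1+\theta R^{-1}e^{-i\varphi})^{n'},\qquad R=\sqrt{n'/n}.$$

Suppose $\theta\le1/(2\sigma_n)$, so that $\theta R\le1/2$. The modulus of this product is then at most $e^{-c\theta a_n\varphi^2}$ times its value at $\varphi=0$. The logarithm of that value times $(1-\theta)^{-n-n'}$ is $\theta t_n+O(\theta^3\sigma_n^3)$, since the $\theta^2$ terms cancel. Hence

$$\int e^{\theta(x-t_n)}\ell_k^2\,dx\le C(\theta a_n)^{-1/2},\qquad k\le n,\quad0<\theta\le\frac1{2\sigma_n}.\tag{B2}$$

Taking $n=N$ and $\theta=1/(2\sigma)$ gives

$$\|\ell_k\|_t^2\le C\epsilon\,e^{-z/2},\qquad k\le N,\quad z\ge0.\tag{B3}$$

Next let $n=N+j$ with $j\ge0$, and put $Z_j=1+|z|+j\epsilon$. We claim that

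$$\|\ell_k\|_t^2\le C\epsilon Z_j^{1/2}\quad(k\le n),\qquad\|\ell_n-\ell_{n-1}\|_t^2\le C\epsilon^3Z_j^{3/2}.\tag{B4}$$

We have $t_n-t_*\le4j\epsilon\sigma$ and $\sigma_n\le\sigma Z_j$. The first bound therefore follows from (B2) with $\theta=1/(4\sigma Z_j)$.

For the second bound, (3) and (B1) give

$$2a_n(\ell_n-\ell_{n-1})^2=(t_n-x)(\ell_n^2+\ell_{n-1}^2)-x(\ell_n^2-\ell_{n-1}^2)'.$$

Integrate against $e^{\theta(x-t_n)}$, treating the last term by parts, and use

$$(1+\theta x)\,|\ell_n^2-\ell_{n-1}^2|\le a_n(\ell_n-\ell_{n-1})^2+\frac{(1+\theta x)^2}{2a_n}(\ell_n^2+\ell_{n-1}^2).$$

Applying (B2) at $\theta/2$, $\theta$ and $2\theta$ yields

$$\int e^{\theta(x-t_n)}(\ell_n-\ell_{n-1})^2dx\le C\Big[\frac1{\theta a_n}+\frac{(1+\theta t_n)^2}{a_n^2}\Big](\theta a_n)^{-1/2}.$$

The bracket is $O(\epsilon^2Z_j)$, which proves (B4).

**Right tail.** By (B1), $tK(t,t)=a_N\int_t^\infty\ell_N\ell_{N-1}$. With (B3), this gives $1-F(t)\le\mathrm{tr}K_t\le Ce^{-z/2}$ for $z\ge0$.

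**Left tail.** We show that

$$\mathrm{tr}K_t\ge c|z|-C\quad(-8N^{2/3}\le z\le0),\qquad F(t)\le e^{-|z|}\quad(z\le-8N^{2/3}).\tag{B5}$$

For the first bound put $W=2\lceil N^{1/3}\rceil$, and let $f_i$ be the unit vector proportional to

$$\sum_{j=1}^{W-1}\sin^2(\pi j/W)\,\ell_{N-iW+j},\qquad 1\le i\le c|z|.$$

For small $c$, these vectors are orthonormal and lie in the span of $\ell_0,\dots,\ell_{N-1}$. By (3),

$$\|(x-t_*)f_i\|\le C\big(a_N/W^2+iW/r\big)\le Ci\sigma.$$

Chebyshev's inequality gives $\|f_i\|_t^2\ge1-(Ci/z)^2$, which is at least $1/2$ if $c$ is small enough. The bound follows from $\mathrm{tr}K_t\ge\sum_i\|f_i\|_t^2$.

For the second bound, note that $L-t\ge|z|\sigma/2$. The exit time is at least a sum of $L$ exponential variables. Hence $F(t)\le e^{-(L-t)^2/(2L)}\le e^{-|z|}$.

Since $F\le e^{-\mathrm{tr}K_t}$, both tails of $X/\sigma$ decay exponentially. This proves (7).

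## Appendix C: Recursion in the lattice size

By (6), $g(y)=\prod_i(y+\zeta_i)$, where the $\zeta_i>0$ are the zeros of $p_N$. Put $q=1/(y+t_*)$ and $\xi=t_*q$, and define

$$\phi=\frac{t_*}{2a_N}(1-qw)=\xi\Big(1+\frac1{a_N}\sum_i\frac{\zeta_i}{y+\zeta_i}\Big).$$

This function decreases from $\phi(0)=1+r$ to $0$.

The equation $\mathcal Dg=Ng$ is equivalent to

$$w^2+2yw'=y^2+2(N+L+1)y+\nu^2=q^{-2}-2(2a_N-1)q^{-1}-2t_*.\tag{C1}$$

Differentiating gives $\mathcal Aw=q^{-1}-(2a_N-1)$. Substituting both relations in

$$\mathcal A(qw)=q\,\mathcal Aw+(w^2+2yw')q'+w(yq')',$$

we obtain the exact identity

$$-\mathcal A\phi=\xi+\frac{\xi(2\xi-1)\phi}{t_*}.\tag{C2}$$

Since $t_*\ge4$, the right side is at least $\xi/2$. The functional $\mathcal J_y$ is positive, so $\mathcal J_y[\xi]\le4$.

Equation (C1) has two further consequences. First, it can be written

$$1-(qw)^2=4a_Nq+2yq^2(w'-1),\qquad 0\le y(w'-1)=2\sum_i\frac{y\zeta_i}{(y+\zeta_i)^2}\le \frac N2.$$

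With $\phi=(1+r)\vartheta$, this gives

$$\xi=(1+r)\vartheta-r\vartheta^2+O(1/L).\tag{C3}$$

Second, $w'\ge1$ implies $w^2\le(y+\nu)^2+4Ny$, and hence $y(g'/g)^2\le N$. As $|\phi'|\le2q+\xi g'/(a_Ng)$, we get $y\phi'^2=O(\xi/L)$.

For a polynomial $\Theta$ we therefore have $-\mathcal A\Theta(\phi)=\xi\Theta'(\phi)+O(\xi/L)$. By (9), any polynomial $\psi$ satisfies

$$\mathcal J_0[\xi\psi(\vartheta)]=(1+r)\int_0^1\psi+O(1/L).$$

Using (C3), we obtain the following values, each up to $O(1/L)$:

$$\mathcal J_0[\xi]=1+r,\qquad\mathcal J_0[\xi\phi]=\frac{(1+r)^2}2,\qquad\mathcal J_0[\xi(1-\xi)]=\frac{(1+r)(3-r)}6,$$

$$\mathcal J_0[\xi(2-3\xi)\phi]=-\frac{r(1+r)^2}4,\qquad\mathcal J_0[\xi^2(1-\xi)]=\frac{(1+r)(5-r^2)}{30}.$$

Now let $M_k(y)=\langle X^k\rangle_y$, so that $M_1(\infty)=D$ and $M_2(\infty)=V$. In (8) we insert

$$\frac{x_1}{x_1+y}=\xi+\frac{\xi(1-\xi)}{t_*}X-\frac{\xi^2(1-\xi)}{t_*^2}X^2+O\Big(\frac{\xi|X|^3}{t_*^3}\Big),$$

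or one of its truncations, whose remainders have the analogous form. At lowest order, (7) gives $-\mathcal A(M_1-\phi)=O(\xi\sigma/L)$ and $-\mathcal AM_2=O(\xi\sigma)$. Hence, uniformly in $y$,

$$M_1=D+\phi+O(\sigma/L),\qquad M_2=V+O(\sigma).$$

Inserting these estimates at the next order, and using (C2) and $\sigma^2\le L$, we find

$$-\mathcal A(M_1-\phi)=\frac{\xi(1-\xi)}{t_*}D+\frac{\xi(2-3\xi)}{t_*}\phi-\frac{\xi^2(1-\xi)}{t_*^2}V+O(\xi\sigma/L^2),$$

$$-\mathcal AM_2=2\xi(D+\phi)+\frac{2\xi(1-\xi)}{t_*}V+O(\xi\sigma/L).$$

Applying $\mathcal J_0$, with $t_*=L(1+r)^2$, gives

$$M_1(0)=(1+\gamma)D+1+r-\frac r{4L}-\frac{5-r^2}{30L^2(1+r)^3}V+O(\sigma/L^2),$$

$$M_2(0)=(1+2\gamma)V+2(1+r)D+(1+r)^2+O(\sigma/L).$$

When $L$ increases by one, $t_*$ increases by $\delta=1+r-r/(4L)+O(L^{-2})$. Finally,

$$D(L+1)=M_1(0)-\delta,\qquad V(L+1)=M_2(0)-2\delta M_1(0)+\delta^2,$$

which are (10) and (11).

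## Appendix D: Bounds on the terms of the series

For nonempty $\lambda$, set $F_\lambda(t)=\mathbb E[\mathbf 1_{x_1\le t}\Phi_\lambda]$. Since $\mathbb E\Phi_\lambda=0$,

$$\mathbb E[f(x_1)\Phi_\lambda]=-\int_0^\infty f'(t)F_\lambda(t)\,dt.\tag{D1}$$

The Cauchy–Schwarz inequality gives $|F_\lambda|\le\sqrt F$.

Let $\lambda$ have $\rho$ diagonal boxes, with arm lengths $j_1>\dots>j_\rho\ge0$ and leg lengths $k_1>\dots>k_\rho\ge0$. The set $\{\lambda_i+N-i\}$ is obtained from $\{0,\dots,N-1\}$ by replacing the indices $N-1-k_i$ with the indices $N+j_i$.

By Andréief's formula, $F_\lambda=\det[\int_0^t\ell_{\lambda_i+N-i}\,\ell_{N-j}]$. Multiply this matrix by the inverse of the one for the empty partition. All but $\rho$ rows become unit vectors, and we obtain

$$F_\lambda=\pm F\,\det\big[\big(\ell_{N+j_i},(1-K_t)^{-1}\ell_{N-1-k_l}\big)_t\big]_{i,l\le\rho},$$

where $(\cdot,\cdot)_t$ is the scalar product of $L^2(t,\infty)$.

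Let $\kappa_1\ge\kappa_2\ge\cdots$ be the eigenvalues of $K_t$. The norm of the $\rho$th exterior power of $(1-K_t)^{-1}$, multiplied by $F$, equals $\prod_{i>\rho}(1-\kappa_i)\le e^{\rho-\mathrm{tr}K_t}$. Hence

$$|F_\lambda|\le e^{\rho-\mathrm{tr}K_t}\,\big\|\ell_{N+j_1}\wedge\dots\wedge\ell_{N+j_\rho}\big\|_t\prod_i\|\ell_{N-1-k_i}\|_t.\tag{D2}$$

**Columns.** Here $\rho=1$ and $j_1=0$. For $z\ge-8N^{2/3}$, Eqs. (B3)–(B5) and (D2) give $|F_\lambda|\le C\epsilon e^{-c|z|}$. For smaller $z$, the same bound follows from $\sqrt F\le e^{-|z|/2}$. Then (D1) and $\epsilon\sigma=1/r$ give (13).

**Paired partitions with $\rho\ge2$.** Put $p=\lfloor\rho/2\rfloor$. The pairing condition groups the arms into $p$ pairs of the form $(j+1,j)$. If $\rho$ is odd, there is one more arm, of length zero.

In $c_\lambda$, a diagonal box together with its leg of length $k$ contributes at most $r^{k+1}$. Since the legs are distinct and $k_1\ge1$, the sum of these weights over all choices of legs is at most

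$$r^3\Lambda^\rho/(\rho-1)!.$$

A pair of arms $(j+1,j)$ contributes at most

$$\prod_{i=1}^j\frac{N+i}{L+i}\le\Big(1+\frac j{L+1}\Big)^{-\nu}.$$

Because $\nu\ge3$, $L/\nu\le\Lambda$ and $\epsilon\Lambda\le C$, we have

$$\sum_{j\ge0}\Big(1+\frac j{L+1}\Big)^{-\nu}\big(1+(j+1)\epsilon\big)\le C\Lambda.$$

In the wedge product of (D2), the same pair contributes at most

$$\|\ell_{N+j}\|_t\,\|\ell_{N+j+1}-\ell_{N+j}\|_t\le C\epsilon^2Z_0\big(1+(j+1)\epsilon\big),$$

by (B4). Each leg, and the unpaired arm if there is one, contributes at most $C\epsilon^{1/2}Z_0^{1/4}$. A further factor $e^{-c|z|}$ comes from (B3) when $z\ge0$, and from (B5) when $-8N^{2/3}\le z\le0$.

The sum over the $p$ distinct pairs carries a factor $1/p!$. Collecting the powers, we find for $z\ge-8N^{2/3}$ that the partitions with a given $\rho$ satisfy

$$\sum c_\lambda|F_\lambda|\le r^3e^{-c|z|}\,\frac{\big(C\epsilon\Lambda\sqrt{Z_0}\big)^{\rho+p}}{(\rho+p)!}.$$

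Here $\rho+p\ge3$. The sum over $\rho\ge2$ is therefore at most

$$Cr^3(\epsilon\Lambda)^3Z_0^{3/2}\,e^{C\sqrt{Z_0}-c|z|}.$$

Its integral over $t$ is $O(\sigma r^3\epsilon^3\Lambda^3)=O(r^2\epsilon^2\Lambda^3)$.

It remains to treat $z<-8N^{2/3}$. The same counting gives $\sum_{\rho\ge2}c_\lambda\le r^3e^{C\Lambda}$, and $|F_\lambda|\le e^{-|z|/2}$ in this range. Since $\Lambda\le CN^{1/3}$, its contribution is at most

$$C\sigma r^3e^{CN^{1/3}-4N^{2/3}}=O(\sigma r^3\epsilon^3)=O(r^2\epsilon^2).$$

With (D1), this proves (14).
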